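# A short proof of Viale's absolute model companionship theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viale showed that set theory with a proper class of supercompact cardinals has, in a suitable signature, an absolute model companion axiomatized by the forcible $\Pi_2$ sentences about $H_{\omega_2}$. His proof uses $\mathbb P_{\max}$ and the Asperó–Schindler theorem that $\mathsf{MM}^{++}$ implies $(*)$. We give a short proof that assumes neither. Its core is a version of the Asperó–Schindler forcing with no side conditions, no diamond sequence and no hierarchy of posets.

## 1. The theorem

For a theory $R$, let $R_{\forall\vee\exists}$ be the set of its consequences that are Boolean combinations of universal sentences. The *absolute model companion* (AMC) of $R$ is a model complete theory $R^*$ with $R^*_{\forall\vee\exists}=R_{\forall\vee\exists}$. Being a model companion, it is unique up to equivalence.

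Let $\in_{\Delta_0}$ be the signature with symbols for the $\Delta_0$ relations, the Gödel operations, $\emptyset$ and $\omega$. Let $\tau_0$ add a constant for $\omega_1$ and two predicates:

- $\mathrm{NS}(x)$: $x$ is a nonstationary subset of $\omega_1$;
- $\mathrm{St}(x)$: every member of $x$ is a stationary subset of $\omega_1$.

Let $\mathcal C$ be the Chang model $L(\mathrm{Ord}^\omega)$. The signature $\tau$ adds to $\tau_0$, for each parameter-free $\in$-formula $\theta$, the *real predicate* "$\vec r$ are reals and $\mathcal C\models\theta(\vec r)$".

In Viale's notation, $\tau$ is $\in_B$ for a recursive set $B$. We identify an $\in$-theory $R$ with its definitional expansion $R+T_{\in,B}$. We write $H$ for $H_{\omega_2}$, regarded as a $\tau$-substructure of $V$. "SSP" means preserving stationary subsets of $\omega_1$.

**Main Theorem** (Viale [V1, §1.3]). *Let $S$ be $\mathsf{ZFC}$ + "there is a proper class of supercompact cardinals". Every $\in$-theory $R\supseteq S$ has an AMC $R^*$ in the signature $\tau$. For each $\Pi_2$ sentence $\psi$ of $\tau$, the following are equivalent.*

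- (a) *$R^*\vdash\psi$.*
- (b) *$R_{\forall\vee\exists}+S+\mathsf{MM}^{++}\vdash\psi^H$.*
- (c) *$R$ proves that some SSP forcing forces $\psi^H$.*
- (d) *$R$ proves that some forcing forces $\psi^H$.*
- (e) *$\psi+R'_{\forall\vee\exists}$ is consistent for every consistent $R'\supseteq R$.*

*Moreover, in any model of $S$, a Boolean combination of universal $\tau$-sentences is true iff some forcing forces it, iff every forcing forces it.*

### Previous proofs

The proof in [V1], which develops [V0], analyses $\mathbb P_{\max}$ over $L(\mathcal A)$, where $\mathcal A=\mathcal P(\mathbb R)\cap\mathcal C$. It uses a sealing principle for $\mathcal A$, several special classes of $\mathbb P_{\max}$ preconditions, and a separate stationary tower argument for the last assertion. It also takes the Asperó–Schindler theorem [AS] as a black box.

The proof in [AS] uses a diamond sequence and a recursively defined hierarchy of posets with side conditions. Viale [V2] recasts it in terms of consistency properties, keeping these features. Kasum and Veličković [KV] treat it as the problem of forcing a model of an infinitary propositional formula, which they solve using games and chains of virtual models.

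### What is new

1. **The forcing (§4).** From [AS] we keep the idea of certificates, and the idea of stretching a generic certificate by an ultrapower and pulling back. The viewpoint of infinitary logic comes from [V2, KV]. The new point is to force with *all* consistent expressions of bounded size built by **countable conjunctions and arbitrary disjunctions**. Such expressions survive stretching, and one of them says that $\delta$ is a limit point of a given name for a club. This replaces the whole apparatus of side conditions.

2. **Model completeness (§5).** We write down an existential equivalent of each universal formula directly. It mentions only embeddings of countable models and ordinary iterability.

3. **The signature.** The proof also works verbatim with $\mathcal C=L(\mathbb R)$ or $\mathcal C=H_{\omega_1}$. So lightface projective predicates already suffice.

Viale's theorem asserts that a suitable $B$ exists. Our $\tau$ is the signature he proposes, with $\mathrm{St}$ added. We show in §7 that the proposed signature, read literally, needs such an addition. He also allows symbols for provably $\Delta_1$ notions. These change nothing, since they can be eliminated from existential formulas.

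## 2. Quoted results

The axiom $\mathsf{MM}^{++}$ says the following. Given an SSP poset, $\aleph_1$ dense sets, and $\aleph_1$ names $\dot A$ for stationary subsets of $\omega_1$, some filter $g$ meets the dense sets and makes each set $\dot A^g=\{\alpha:\exists p\in g\ (p\Vdash\alpha\in\dot A)\}$ stationary.

Besides textbook material [J], we use three facts. All of them are also used in [V1].

**(F1)** [FMS] If there is a supercompact cardinal, some SSP forcing forces $\mathsf{MM}^{++}$. This axiom implies that the nonstationary ideal is saturated, hence precipitous. By Lévy–Solovay, set forcing preserves $S$.

**(F2)** (Woodin) Assume $S$.

- (i) Set forcing does not change the theory of $\mathcal C$ with real parameters.
- (ii) For each unary real predicate $P$ and each cardinal $\lambda$, there is a set-sized tree $T$ on $2\times\mathrm{Ord}$ such that $p[T]\subseteq P$ in all generic extensions, with equality in extensions by forcing of size at most $\lambda$.

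Part (i) is in [L1, §3.1]; supercompact cardinals are Woodin limits of Woodin cardinals.

Part (ii) is an instance of the tree production lemma [Ste, Theorem 4.2], which says the following. Let $\delta$ be Woodin. Suppose a property of reals is absolute between generic extensions, and also between $M$ and $V[G]$ for every countable stationary tower ultrapower $V\to M\subseteq V[G]$ at $\delta$. Then there are trees $T_\delta,T'_\delta$ projecting to the property and its negation in all extensions by forcing of size $<\delta$.

The hypotheses hold for $P$ by (i), and because $M$ is closed under $\omega$-sequences in $V[G]$. For Woodin cardinals $\varepsilon>\delta>\lambda$, the sets $p[T_\delta]$ and $p[T'_\varepsilon]$ are disjoint in $V$, hence in every extension. So $T=T_\delta$ works.

**(F3)** (Shoenfield) Let $M$ be an inner model of $\mathsf{ZFC}$. If a $\Sigma_1$ statement with parameters in $M$ is true, then $M$ satisfies "it holds in some generic extension". To see this, collapse the parameters and apply $\Sigma^1_2$ absoluteness.

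Note also that any set of reals defined without parameters over $H_{\omega_1}$ from finitely many real predicates is itself given by a real predicate.

## 3. Embeddings and iterations

Let $Z$ be $\mathsf{ZFC}$ without Power Set (with Collection), plus "$\omega_1$ exists, and every nonempty set is the range of a function on $\omega_1$". A *$Z$-model* is a transitive set satisfying $Z$. For example, $H$ is a $Z$-model.

Every structure satisfying $Z$ interprets $\tau_0$ by its own definitions. *Embedding* means $\tau_0$-embedding, and $K\sqsubseteq N$ means that the inclusion is an embedding. We identify well-founded parts with their transitive collapses. Two observations will be used repeatedly.

**(E1)** *A $\Delta_0$-elementary map is an embedding if it sends $\omega_1$ to $\omega_1$, and sends sets satisfying $\mathrm{St}$ to sets satisfying $\mathrm{St}$.*

Indeed, $\mathrm{NS}(x)$ and $\neg\mathrm{St}(x)$ are $\Sigma_1$ in $x$ and $\omega_1$, while $\neg\mathrm{NS}(x)$ is equivalent to $x\not\subseteq\omega_1\vee\mathrm{St}(\{x\})$.

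**(E2)** *Let $e:K\to N$ be an embedding, where $K$ is a $Z$-model, $N\models Z$, and $\omega_1^N$ is well-ordered. Then $e$ fixes the reals and the countable ordinals of $K$. If $\omega_1^K=\omega_1^N$, then $e$ is the identity.*

Indeed, suppose $e$ fixes an ordinal $\mu$ and all its elements, and $x=\operatorname{ran}f$ for some $f\in K$ with domain $\mu$. Then the members of $e(x)$ are exactly the $e(y)$ for $y\in x$. Now use $\in$-induction, first with $\mu=\omega$ and then with $\mu=\omega_1^K$.

In a $Z$-model we interpret the real predicates as in the ambient universe. By (E2), *embeddings between $Z$-models preserve existential $\tau$-formulas*.

A *$K$-normal ultrafilter* is an ultrafilter $U$ on $\mathcal P(\omega_1)^K$ whose members are stationary in $K$, such that every regressive function in $K$ is constant on a set in $U$. The ultrapower map $k$, formed with functions in $K$, is elementary. Its critical point is $\omega_1^K$, and $A\in U$ iff $\omega_1^K\in k(A)$. If $K$ is countable, repeated use of Fodor's lemma puts any stationary set of $K$ into such a $U$.

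An *iteration* takes such ultrapowers at successor stages and direct limits at limit stages. All its models, except possibly the last, must be transitive. Length $0$ is allowed. If $i:K\to N$ is an iteration map, then induction on the length gives
$$N=\{i(f)(s): f\in K,\ s\in(\omega_1^N)^{<\omega}\},\tag{1}$$
where undefined function values are read as $\emptyset$.

A countable $Z$-model is *iterable* if all its iterations of countable length have well-founded last model. The same then holds for length $\omega_1$.

The next two lemmas adapt standard arguments of Woodin [W, Chapter 3]; see also [L2, §1].

**Lemma 1.** *Assume $S$, and that the nonstationary ideal is saturated. In any generic extension, every iteration of $V$ is well-founded, and every iteration of $H^V$ is the restriction of one. In particular, $H^V$ is iterable wherever it is countable.*

*Proof.* If $X$ is $H$, or $V_\eta$ with $\eta$ inaccessible, then $X$ contains all functions $\omega_1\to X$. So the same ultrafilters iterate $X$ and $V$, and the iterates of $X$ are its images. It remains to prove well-foundedness.

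If it fails, take the lexicographically least $(\gamma,\eta,\xi)$ such that $\eta>\xi$ is inaccessible and, in some generic extension, some iteration of $V_\eta$ of length $\gamma$ is ill-founded below the image of $\xi$. By minimality, the same ultrafilters give iterations $j_\beta:V\to M_\beta$ with $M_\beta$ transitive, for all $\beta<\gamma$.

By saturation, $M_\beta$-normal ultrafilters are generic over $M_\beta$, since the diagonal union of a maximal antichain contains a club. Precipitousness therefore implies that $\gamma$ is a limit ordinal.

So there are $\beta<\gamma$ and $\xi'<j_\beta(\xi)$ such that the tail iteration from $\beta$ is ill-founded below the image of $\xi'$. This tail has some length $\gamma'\le\gamma$. By (F3), $M_\beta$ thinks that $(\gamma',j_\beta(\eta),\xi')$ is a triple of the above kind. But it precedes $j_\beta(\gamma,\eta,\xi)$, a contradiction. ∎

**Lemma 2.** *Let $K$ be a countable iterable $Z$-model, and let $N\models Z$ with $\omega_1^N$ well-ordered. Every embedding $e:K\to N$ is an iteration map $K\to K'$ for some $Z$-model $K'\sqsubseteq N$.*

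*Proof.* We build an iteration $(K_\xi)$ of $K$ and embeddings $e_\xi:K_\xi\to N$ commuting with it, starting from $e_0=e$. At limit stages we take the induced map.

Suppose $\delta=\omega_1^{K_\xi}<\omega_1^N$. Since $e_\xi$ fixes the ordinals below $\delta$, the ultrafilter $U=\{A:\delta\in e_\xi(A)\}$ is $K_\xi$-normal. Let $K_{\xi+1}$ be its ultrapower, and put
$$e_{\xi+1}([f])=e_\xi(f)(\delta).$$
By Łoś's theorem this map is well defined and $\Delta_0$-elementary. It commutes with the iteration, so it preserves $\omega_1$.

If $\mathrm{St}([f])$ holds, we may assume that $K_\xi\models\mathrm{St}(f(\alpha))$ for all $\alpha$. Then $\bigcup\operatorname{ran}f$ satisfies $\mathrm{St}$. Hence so do $\bigcup\operatorname{ran}e_\xi(f)$ and its subset $e_\xi(f)(\delta)$. By (E1), $e_{\xi+1}$ is an embedding.

The ordinals $\omega_1^{K_\xi}$ strictly increase and are at most $\omega_1^N\le\omega_1$. So $\omega_1^{K_\xi}=\omega_1^N$ for some $\xi\le\omega_1$. Then $e_\xi$ is the identity, by (E2). ∎

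The two lemmas combine as follows.

**Corollary 3.** *Under the hypotheses of Lemma 1, work in a generic extension where $H=H^V$ is countable. Every embedding of $H$ into a $Z$-model $N$ extends to an elementary $j:V\to M$ with $M$ transitive and $j(H)\sqsubseteq N$.* ∎

## 4. The forcing

**Theorem 4.** *Assume $S+\mathsf{MM}^{++}$. Let $\varphi(x)$ be an existential $\tau$-formula and let $a\in H$. Suppose that in some $\mathrm{Col}(\omega,H)$-extension there is an embedding $e$ of $H$ into a countable iterable $Z$-model satisfying $\varphi(e(a))$. Then $H\models\varphi(a)$.*

The proof occupies this section. Throughout, $H$ and $\omega_1$ are those of $V$.

### 4.1. Certificates

The *code* of a countable $Z$-model $K$ with an enumeration $\vec b=(b_n)_{n<\omega}$ is the theory of $(K,\in,b_n)_{n<\omega}$, written with constants $d_n$. We view it as an element of $2^\omega$. It determines $(K,\vec b)$.

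The codes for which $K$ is iterable and $K\models\varphi(b_0)$ form a real predicate. Let $T$ be a tree for it as in (F2), with $\lambda=|H|$.

A *certificate* for $(H,a,T)$ consists of:

- a countable $Z$-model $N_0$ with an enumeration $\vec b$;
- a branch of $T$ whose first coordinate is the code of $(N_0,\vec b)$;
- an iteration $i:N_0\to N$ with $N$ transitive, $H\sqsubseteq N$ and $i(b_0)=a$.

A *letter* is either a node of $T$, or a first-order sentence in $\in$, the constants $d_n$, and constants $\check x$ for $x\in H$. The *diagram* of a certificate consists of the nodes on its branch and the sentences true in $N$, where $d_n$ denotes $i(b_n)$ and $\check x$ denotes $x$.

A *term* is $d_n(\check s)$ for some $n<\omega$ and $s\in\omega_1^{<\omega}$. There are $\aleph_1$ terms, and by (1) they name all elements of $N$.

Call a set $v$ of letters *coherent* if its nodes are pairwise comparable and its sentences are jointly consistent with all of the following:

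- $Z$, the sentence $d_0=\check a$, and the quantifier-free $\tau_0$-diagram of $H$, written out in $\in$;
- the truth values that the first coordinates of the nodes in $v$ assign to sentences.

Coherence has finite character. The *requirements* are the following sets of letters:

1. $\{\rho,\neg\rho\}$, for each sentence $\rho$;
2. $\{\neg\exists y\,\rho(y)\}\cup\{\rho(t):t\text{ a term}\}$, for each formula $\rho(y)$;
3. $\{t\notin\check\omega_1\}\cup\{t=\check\beta:\beta<\omega_1\}$, for each term $t$;
4. each level of $T$.

**Lemma 5.** *In $V$ or any generic extension, a set $v$ of letters is the diagram of a certificate iff it is coherent and meets every requirement. The same holds with $H$ replaced by any transitive $H_0\prec H$ containing $a$.*

*Proof.* Diagrams clearly have these properties. Conversely, suppose $v$ has them. Its nodes form a branch of $T$, whose first coordinate codes some $(N_0,\vec b)$ with $N_0$ iterable. Its sentences form a complete consistent theory.

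By requirement 2 and the Tarski–Vaught test, this theory has a model $N$ all of whose elements are named by terms. By requirement 3, $\omega_1^N=\omega_1$. By (E2), the embedding $x\mapsto\check x^N$ is the identity, so $H\sqsubseteq N$.

The map $b_n\mapsto d_n^N$ is elementary and sends $b_0$ to $a$. By Lemma 2 it is an iteration map $N_0\to K'\sqsubseteq N$. Since $K'$ contains every $d_n^N$ and every $s\in\omega_1^{<\omega}$, it contains the value of every term. Hence $K'=N$. ∎

### 4.2. The poset

*Expressions* are built in $V$ from letters by **countable conjunctions** and **arbitrary set-sized disjunctions**. A set $v$ of letters satisfies a letter if it contains it. Conjunctions and disjunctions have their usual meaning.

The reason for this choice of connectives is the following property. If $j:V\to M$ is elementary and $M$ is transitive, then for every expression $\sigma$,
$$v\models\sigma\ \text{ and }\ j[v]\subseteq v'\quad\Longrightarrow\quad v'\models j(\sigma).\tag{2}$$
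This follows by induction on $\sigma$, because $j[\Phi]\subseteq j(\Phi)$ for every set $\Phi$, with equality when $\Phi$ is countable.

A finite set of expressions is *consistent* if, in some generic extension, the diagram of some certificate satisfies it. A *fragment* is a set $F$ of expressions that contains all letters and is closed under subexpressions. Put
$$\mathbb P_F=\{p\subseteq F: p\text{ is finite and consistent}\},$$
ordered by reverse inclusion. Note that consistency does not depend on $F$.

**Lemma 6.** *$\mathbb P_F$ is nonempty. If $G\subseteq\mathbb P_F$ is generic, the set $v_G$ of letters in $\bigcup G$ is the diagram of a certificate, and it satisfies every expression in $\bigcup G$.*

*Proof.* Take $e:H\to N_0$ as in Theorem 4, and enumerate $N_0$ with $b_0=e(a)$. The code of $(N_0,\vec b)$ is the first coordinate of a branch of $T$. By Corollary 3, extend $e$ to $j:V\to M$ with $j(H)\sqsubseteq N_0$.

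Then $(N_0,\vec b)$, the pointwise $j$-image of the branch, and the iteration of length $0$ form a certificate for $j(H,a,T)$. The existence of a certificate is a $\Sigma_1$ statement. By (F3) and the elementarity of $j$, the empty set is consistent.

Any condition $p$ is satisfied by a diagram. So $p$ can be extended by a member of any given requirement, by any conjunct of a conjunction in $p$, and by some disjunct of any disjunction in $p$. By genericity and Lemma 5, $v_G$ is a diagram. By induction on expressions, it satisfies every member of $\bigcup G$. ∎

Fix a cardinal $\mu$ such that the set of letters belongs to $H_{\mu^+}$. Let $F$ be the set of **all** expressions in $H_{\mu^+}$, and let $\mathbb P=\mathbb P_F$. Write $N_G$ for the last model of the generic certificate.

### 4.3. Preservation of stationary sets

**Lemma 7.** *$\mathbb P$ is SSP, and it forces that every stationary set of $N_G$ is stationary in $V[G]$.*

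*Proof.* Let $t$ be a term, and let $p\in\mathbb P$ contain the letter "$t$ is stationary". Let $\dot C$ name a closed unbounded subset of the ordinal $\omega_1$. We shall find $\delta<\omega_1$ and an extension of $p$ that contains the letter "$\check\delta\in t$" and forces $\delta\in\dot C$.

This suffices. It shows that every stationary set of $N_G$ meets every club in $V[G]$. Since $H\sqsubseteq N_G$, this applies to all stationary sets of $V$. In particular $\omega_1$ is preserved, since a cofinal $\omega$-sequence of successor ordinals would be a club missing the set of limit ordinals.

*Step 1: expressing "$\delta\in\dot C$".* By closing off, choose a fragment $F_0\subseteq F$ of size $\mu$, with $p\subseteq F_0$, that has the following property. For each $\alpha<\omega_1$, densely many $q\in\mathbb P_{F_0}$ force in $\mathbb P$ some specific $\beta>\alpha$ into $\dot C$.

For $\beta<\omega_1$ and $0<\delta<\omega_1$, put
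$$\chi_\beta=\bigvee\Big\{\bigwedge q:\ q\in\mathbb P_{F_0},\ q\Vdash_{\mathbb P}\beta\in\dot C\Big\},\qquad
\sigma_\delta=\bigwedge_{\alpha<\delta}\ \bigvee_{\alpha<\beta<\delta}\chi_\beta .$$
These expressions belong to $F$.

Suppose $\sigma_\delta\in r\in\mathbb P$ and $\alpha<\delta$. A diagram satisfying $r$ satisfies some $q$ that forces an ordinal in $(\alpha,\delta)$ into $\dot C$. Thus $r\cup q$ is a condition. By density, every condition containing $\sigma_\delta$ forces that $\dot C$ is unbounded in $\delta$, and hence that $\delta\in\dot C$.

It remains to prove:
$$\text{for some }\delta\text{ with }0<\delta<\omega_1,\text{ the set }\ p\cup\{\sigma_\delta,\ \text{“}\check\delta\in t\text{”}\}\ \text{ is consistent.}\tag{3}$$

*Step 2: stretching.* Force with $\mathbb P_{F_0}$ below $p$. Lemma 6 gives a certificate, with iteration $i:N_0\to N$, whose diagram $v$ satisfies $p$. By the choice of $F_0$, it satisfies $\chi_\beta$ for unboundedly many $\beta<\omega_1$.

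Force further to make $N$ countable. The model $N_0$ is still iterable, because its code is in $p[T]$. Let $k:N\to N'$ be the ultrapower by an $N$-normal ultrafilter containing $t^N$. Then $N'$ is an iterate of $N_0$, so it is transitive. Also $\omega_1\in k(t^N)$.

By Corollary 3, $k\restriction H$ extends to $j:V\to M$ with $j(H)\sqsubseteq N'$. The critical point of $j$ is $\omega_1$. Now $(N_0,\vec b)$, the pointwise $j$-image of the branch, and $k\circ i$ form a certificate for $j(H,a,T)$. Let $v'$ be its diagram. Since $k$ is elementary and agrees with $j$ on $H$, we have $j[v]\subseteq v'$.

*Step 3: pulling back.* Put $\delta=\omega_1<j(\omega_1)$. The $\delta$-th entry of $j(\langle\sigma_\xi:0<\xi<\omega_1\rangle)$ is
$$\bigwedge_{\alpha<\delta}\ \bigvee_{\alpha<\beta<\delta}j(\chi_\beta).$$
By (2), $v'$ satisfies this expression and $j(p)$. It also contains "$\check\delta\in j(t)$", because $j(t)$ denotes $k(t^N)$ in $N'$.

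By (F3), $M$ satisfies the $j$-image of statement (3), with witness $\delta$. By elementarity, (3) holds in $V$. ∎

### 4.4. Proof of Theorem 4

Fix a transitive $H_0\prec H$ of size $\aleph_1$ with $a\in H_0$. There are $\aleph_1$ requirements for $H_0$. Each is also a requirement for $H$, so the conditions meeting it are dense in $\mathbb P$.

For each term $t$, let $\dot A_t$ name $t^{N_G}$ if that set is stationary in $N_G$, and $\omega_1$ otherwise. By Lemma 7, $\mathsf{MM}^{++}$ applies to these dense sets and names. Let $g\in V$ be the resulting filter.

The letters for $H_0$ in $\bigcup g$ form a coherent set that meets all requirements for $H_0$. By Lemma 5, this set is the diagram of a certificate for $(H_0,a,T)$ in $V$. Let $i:N_0\to N$ be its iteration.

If $t^N$ is stationary in $N$, then $\dot A_t^g\subseteq t^N$. Otherwise, for some $\alpha$, a condition in $g$ would force $\alpha\in\dot A_t$ while containing "$t$ is stationary" and "$\check\alpha\notin t$". That contradicts Lemma 6.

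So all stationary sets of $N$ are stationary in $V$, and $N\sqsubseteq H$ by (E1). Thus $i$ embeds $N_0$ into $H$. Since $N_0\models\varphi(b_0)$ and $i(b_0)=a$, we conclude that $H\models\varphi(a)$. ∎

## 5. Model completeness and generic invariance

**Proposition 8.** *For every existential $\tau$-formula $\varphi$ there is an existential $\tau$-formula $\varphi^*$ such that $S+\mathsf{MM}^{++}$ proves $H\models\forall\vec x\,(\neg\varphi\leftrightarrow\varphi^*)$.*

*Proof.* By pairing, we may assume there is one free variable. Let $D$ be the real predicate consisting of the codes of those $(K,\vec b)$ such that:

> there is no embedding $e$ of $K$ into a countable iterable $Z$-model satisfying $\varphi(e(b_0))$.

Let $\varphi^*(x)$ say:

> there are $r\in D$, coding some $(K,\vec b)$, and an embedding $e:K\to H$ with $e(b_0)=x$.

This is existential over $H$. Indeed, by (E1), $e$ is an embedding iff it is $\Delta_0$-elementary, $e(\omega_1^K)=\omega_1$, and $\mathrm{St}(u)$ holds for
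$$u=\bigcup\{e(y):K\models\mathrm{St}(y)\}.$$
Apart from the atomic formulas $D(r)$ and $\mathrm{St}(u)$, everything here is $\Sigma_1$ in $\in$ with parameter $\omega_1$.

Suppose $H$ satisfies both $\varphi(a)$ and $\varphi^*(a)$, the latter with witnesses $r$ and $e$. After forcing with $\mathrm{Col}(\omega,H)$, the old $H$ is countable and iterable, by Lemma 1. By (F2), it still satisfies $\varphi(a)$, and $D(r)$ still holds. The embedding $e$ now contradicts the definition of $D$.

Conversely, suppose $H\models\neg\varphi(a)$. Let $T$ be a tree for $D$ as in (F2), with $\lambda=|H|$. By Theorem 4, $\mathrm{Col}(\omega,H)$ forces that every enumeration of $H$ starting with $a$ has its code in $p[T]$.

For large regular $\theta$, take a countable transitive $X$ and an elementary $\pi:X\to H_\theta$ with $\pi(\bar H,\bar a,\bar T)=(H,a,T)$. Choose in $V$ an $X$-generic filter for $\mathrm{Col}(\omega,\bar H)$. It yields an enumeration of $\bar H$ starting with $\bar a$ whose code $r$ lies in $p[\bar T]$.

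Applying $\pi$ to the nodes of a branch shows that $r\in p[T]\subseteq D$. So $r$ and $\pi\restriction\bar H$ witness $\varphi^*(a)$. ∎

**Proposition 9.** *Assume $S$. For an existential $\tau$-sentence $\varphi$, the following are equivalent:*

1. *$V\models\varphi$;*
2. *$H\models\varphi$;*
3. *some countable iterable $Z$-model satisfies $\varphi$.*

*Consequently, forcing does not change the truth value of $\varphi$.*

*Proof.* The equivalence of 1 and 2 is Lévy's argument. Collapse an elementary submodel of a large $H_\theta$ that has size $\aleph_1$ and contains the witnesses and all countable ordinals. The collapse fixes subsets of $\omega_1$, so it preserves quantifier-free $\tau$-formulas.

Statement 3 is a sentence about $\mathcal C$, so it is forcing invariant by (F2).

Assume 1, and force $\mathsf{MM}^{++}$ by an SSP forcing. By (F2), $V$ is a $\tau$-substructure of the extension. So $\varphi$ holds in the extension, and hence in its $H_{\omega_2}$. Make that $H_{\omega_2}$ countable. By Lemma 1, statement 3 now holds, so it holds in $V$.

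Assume 3, with witness $K_0$. We use Woodin's bookkeeping argument [L2, Lemma 2.8]. Fix pairwise disjoint stationary sets $E_{\xi,n}\subseteq\omega_1\setminus\xi$, for $\xi<\omega_1$ and $n<\omega$. Iterate $K_0$ for $\omega_1$ steps. On reaching $K_\xi$, list its stationary sets as $(A_{\xi,n})_{n<\omega}$. At a stage $\gamma\in E_{\xi,n}$, use an ultrafilter containing $i_{\xi\gamma}(A_{\xi,n})$.

For club many $\gamma$, the critical point at stage $\gamma$ is $\gamma$. So $i_{\xi\omega_1}(A_{\xi,n})$ contains the intersection of $E_{\xi,n}$ with a club. Thus every stationary set of $K_{\omega_1}$ is stationary in $V$. By (E1), $K_0$ embeds into $H$, and 2 follows. ∎

## 6. Proof of the Main Theorem

The last assertion of the theorem follows from Proposition 9. For the rest we use the completeness theorem, and force over countable models as usual.

Put
$$S^*=\{\psi: S+\mathsf{MM}^{++}\vdash\psi^H\},\qquad R^*=S^*+R_{\forall\vee\exists}.$$
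By Proposition 8 and Robinson's test, $R^*$ is model complete.

Let $W$ be a countable model of $R$. By (F1), it has an SSP extension $W[G]$ satisfying $S+\mathsf{MM}^{++}$. By Proposition 9, the structures $W$, $W[G]$ and $H^{W[G]}$ satisfy the same universal sentences. Hence $H^{W[G]}\models R^*$, and so $W\models R^*_{\forall\vee\exists}$. This proves $R^*_{\forall\vee\exists}=R_{\forall\vee\exists}$. So $R^*$ is the AMC of $R$.

**(a)⇒(b).** In any model of $R_{\forall\vee\exists}+S+\mathsf{MM}^{++}$, the structure $H$ satisfies $R^*$, by Proposition 9.

**(b)⇒(c).** The extension $W[G]$ above satisfies the theory in (b).

**(c)⇒(d).** This is trivial.

**(d)⇒(e).** Take a countable model of $R'$ and force $\psi^H$ over it. By Proposition 9, the $H$ of the extension satisfies $\psi+R'_{\forall\vee\exists}$.

**(e)⇒(a).** Let $\mathfrak M\models R^*$. Let $\Theta$ be the set of Boolean combinations of universal sentences true in $\mathfrak M$. Since $\mathfrak M\models R_{\forall\vee\exists}$, the theory $R+\Theta$ is consistent. By (e), there is a model $\mathfrak N$ of $\psi+\Theta$.

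The structures $\mathfrak M$ and $\mathfrak N$ satisfy the same universal sentences. By compactness, there is a chain of $\tau$-substructures $\mathfrak M\subseteq\mathfrak N'\subseteq\mathfrak M'$ with $\mathfrak N'\equiv\mathfrak N$ and $\mathfrak M'\equiv\mathfrak M$. Model completeness gives $\mathfrak M\prec\mathfrak M'$.

So every existential formula with parameters in $\mathfrak M$ that holds in $\mathfrak N'$ also holds in $\mathfrak M$. Since $\psi$ is $\Pi_2$ and holds in $\mathfrak N'$, it holds in $\mathfrak M$. ∎

## 7. Why the predicate St is included

This section is not needed for the proof.

In [V1] it is left to the reader to check that correctness of an iteration for the nonstationary ideal is $\Delta_1$ in the signature. Correctness involves a bounded quantifier in front of $\neg\mathrm{NS}$. However, $\in_{\Delta_0}$ absorbs bounded quantifiers only in pure $\in$-formulas, and the difference matters.

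**Proposition 10.** *There is no existential formula $\varepsilon(x)$ of $\tau\setminus\{\mathrm{St}\}$ such that $S+\mathsf{MM}^{++}$ proves $H\models\forall x\,(\varepsilon(x)\leftrightarrow\mathrm{St}(x))$, provided $S$ is consistent.*

*Proof.* Suppose $\varepsilon$ is such a formula, and work in $S+\mathsf{MM}^{++}$. Let $x$ be a partition of $\omega_1$ into $\aleph_0$ stationary sets, and fix witnesses for $\varepsilon(x)$. Only finitely many stationary sets $A_1,\dots,A_m$ occur as values of terms in the matrix of $\varepsilon$.

Each $A_l$ is contained, modulo a nonstationary set, in at most one member of $x$. So we can choose $A\in x$ with every $A_l\setminus A$ stationary.

Shoot a club through $\omega_1\setminus A$. This preserves $\omega_1$ and all stationary subsets of $\omega_1\setminus A$. Then force $\mathsf{MM}^{++}$ by an SSP forcing. Every atomic formula in the matrix keeps its truth value, so $\varepsilon(x)$ still holds. But $A$ is now nonstationary, a contradiction. ∎

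Now $\mathrm{St}(x)$ is expressible by a universal formula of $\tau\setminus\{\mathrm{St}\}$. So in that smaller signature, model completeness and (a)⇒(b) cannot both hold for $R=S$. The predicate $\mathrm{St}$ supplies the missing bounded quantifier.

## References

[AS] D. Asperó and R. Schindler, *Martin's Maximum$^{++}$ implies Woodin's axiom $(*)$*, Ann. of Math. 193 (2021), 793–835.

[FMS] M. Foreman, M. Magidor and S. Shelah, *Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I*, Ann. of Math. 127 (1988), 1–47.

[J] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

[KV] O. Kasum and B. Veličković, *Marginalia to a theorem of Asperó and Schindler*, arXiv:2308.08293.

[L1] P. Larson, *The Stationary Tower*, University Lecture Series 32, AMS, 2004.

[L2] P. Larson, *Forcing over models of determinacy*, in Handbook of Set Theory, Springer, 2010.

[Ste] J. Steel, *The derived model theorem*, in Logic Colloquium 2006, Cambridge University Press, 2009.

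[V0] M. Viale, *Tameness for set theory II*, arXiv:2003.07120.

[V1] M. Viale, *Absolute model companionship, forcibility, and the continuum problem*, arXiv:2109.02285.

[V2] M. Viale, *Another proof that $\mathsf{MM}^{++}$ implies Woodin's axiom $(*)$*, arXiv:2111.03856.

[W] W. H. Woodin, *The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal*, de Gruyter, 1999.
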